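# THE TRACE CLASS THRESHOLD FOR SPECTRAL SUBSPACES OF PERTURBED NORMAL OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $A$ be a diagonal operator whose spectrum is the closure of a domain. For every non-increasing sequence $\alpha_k>0$ with $\sum\alpha_k=\infty$ we construct a compact operator $K$ with singular values $s_k(K)\le\alpha_k$ such that $A+K$ has the same spectrum as $A$, but neither $A+K$ nor its adjoint has a non-zero vector with smaller local spectrum. Hence the recent existence theorem for spectral subspaces of trace class perturbations extends to no larger ideal. The same phenomenon occurs on a Jordan arc of dimension one, and it is typical for contractive $\mathcal S_p$-perturbations, $1<p<\infty$.

## 1. INTRODUCTION

For a closed operator $G$ on a Hilbert space $H$, the *local spectrum*
$$\sigma_G(x):=\mathbb C\setminus\big\{\lambda:\ (\mu-G)f(\mu)=x\text{ has a holomorphic solution } f\text{ near }\lambda\big\}$$
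is the part of $\sigma(G)$ that is relevant for a given vector $x$. If $G$ generates a $C_0$-semigroup and the solution of

(ACP) $\qquad \dot x(t)=Gx(t),\quad t\ge0,\qquad x(0)=x$

is $O(e^{\omega t})$, then $\sigma_G(x)\subseteq\{\operatorname{Re}\lambda\le\omega\}$. The vectors with local spectrum in a given closed set form a *spectral subspace*.

A normal operator $A$ has a non-zero spectral subspace for every disc whose interior meets $\sigma(A)$. It is natural to ask how much of this survives a compact perturbation $K=BC$. Outside $\sigma(A)$, Adler and Engel [1, Thm. 2.3] describe the spectrum of $A+BC$ by means of the transfer function $CR(\lambda,A)B$. Inside $\sigma(A)$ the question is much more delicate, and it underlies most of the work on invariant subspaces of perturbed normal operators.

In this paper we determine exactly how large $K$ has to be in order to destroy *all* non-trivial spectral subspaces. Our notation is collected in Appendix A.1.

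*Assumptions* 1.1. We assume that

(i) $H$ is a separable, infinite dimensional complex Hilbert space;

(ii) $\Sigma=\overline\Omega$ for a domain $\Omega\subseteq\mathbb C$, not necessarily bounded;

(iii) $A$ is a diagonal operator on $H$ with $\sigma(A)=\Sigma$.

The main result, Theorem 2.6, shows that every non-summable, non-increasing sequence dominates the singular values of some $K$ for which
$$\sigma_{A+K}(x)=\sigma(A+K)=\Sigma\qquad\text{for all }x\ne0,$$
and likewise for the adjoint. For instance, $s_k(K)\le 1/(k\log(k+1))$ is possible. Section 3 shows that this behavior is generic. Section 4 contains the resulting characterization of the trace class and further applications. Appendix A provides the matrices from which $K$ is built and two approximation lemmas.

We now turn to earlier work. If a normal operator has its spectrum on a smooth Jordan curve, then its perturbations from the Macaev ideal, which contains every $\mathcal S_p$ with $p<\infty$, are decomposable unless their spectrum fills the interior of the curve [14]. Herrero [13] showed that this ideal cannot be essentially enlarged. Atzmon and Sodin [2] constructed *completely indecomposable* operators, for which the restrictions of the operator and of its adjoint to non-zero invariant subspaces all retain the whole spectrum. Their examples are essentially unitary or essentially self-adjoint.

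For thick spectra, such as the disc in Pearcy's problem, spectral subspaces were obtained under summability conditions in [9, 8, 10, 11]. Very recently Guo, Jiang, Wang and Zhu [12] obtained them for all trace class perturbations, see Theorem 4.1 below. To our knowledge it was not known whether their result extends to any $\mathcal S_p$ with $p>1$, as the theory for smooth curves would suggest. We show that it extends to no larger ideal at all.

We do not decide whether every $\mathcal S_p$-perturbation of a normal operator has *some* non-trivial invariant subspace. A counterexample to the general invariant subspace problem has been announced in [6], and nothing from it is used here.

## 2. Local Spectral Theory for $A+K$

The construction rests on two facts from Appendix A.2. A long non-symmetric tridiagonal matrix propagates holomorphic information along a segment. Yet it differs from a normal matrix by an operator whose trace norm is at most a constant times the length of this segment, and whose singular values can be placed on an arbitrarily small scale.

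We will verify the following property, which is stronger than having full local spectra.

**Definition 2.1.** Let $\Sigma\subseteq\mathbb C$ be non-empty and closed, without isolated points. A closed operator $G$ is *$\Sigma$-full* if for every $x\ne0$ the set $\{\lambda\in\Sigma: x\in\operatorname{rg}(\lambda-G)\}$ is meagre in $\Sigma$.

This set is the union of the sets
$$S_k(x):=\{\lambda\in\Sigma:\ (\lambda-G)f=x\text{ for some }f\in D(G),\ \|f\|\le k\},\qquad k\in\mathbb N.$$
They are closed, since balls are weakly compact and the graph of $G$ is weakly closed. Thus $G$ is $\Sigma$-full if and only if no $S_k(x)$ with $x\neq0$ has an interior point relative to $\Sigma$.

**Lemma 2.2.** *Let $A$ be normal with $\sigma(A)=\Sigma$, let $K$ be compact, and let $G=A+K$ be $\Sigma$-full. Then $\sigma_p(G)=\emptyset$ and $\sigma_G(x)=\sigma(G)=\Sigma$ for all $x\ne0$.*

*Proof.* By Baire's theorem, no non-empty relatively open subset of $\Sigma$ is meagre. This gives $\Sigma\subseteq\sigma_G(x)\subseteq\sigma(G)$. It also excludes eigenvectors, since $Gx=\mu x$ implies $x\in\operatorname{rg}(\lambda-G)$ for all $\lambda\ne\mu$. For $\lambda\notin\Sigma$ the operator $\lambda-G=(Id-KR(\lambda,A))(\lambda-A)$ is injective, hence invertible by the Fredholm alternative. □

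Our operator will be obtained by repeating the following rank-one structured perturbation. The matrices $M_{L,m}$, $N_{L,m}$ and the ellipse $\mathcal E_L\ni0$ are introduced in Appendix A.2.

**Definition 2.3.** Let $T$ act on a finite dimensional Hilbert space $Y$. An *extension of $T$ of index $\nu\in\mathbb N$* is an operator
$$T'=\begin{pmatrix}T&0\\ \kappa\,e_1C& a+bM_{L,m}\end{pmatrix}\quad\text{on }Y\oplus\mathbb C^m,\qquad L=9^\nu,$$
where $C$ is a linear functional on $Y$, $\kappa>0$, $a,b\in\mathbb C$, $b\ne0$ and $m\ge 2L+4$. We call $\kappa e_1C$ its *coupling*, $a+bM_{L,m}$ its *block*, and $a+bN_{L,m}$ its *normal model*.

The block and the normal model have their spectra in $\overline D(a,2|b|)$. The next lemma moves the poles of a transfer function from $a$ to $a+b$, however weak the coupling is.

**Lemma 2.4.** *Fix $T,C,\kappa,a,b,\nu$ as above and an open set $O\ni a+b$. Let $\mathcal X$ be a compact subset of the unit ball of $Y$ such that $CR(\cdot,T)y$ has a pole in $a+b\mathcal E_L$ for every $y\in\mathcal X$. Put*
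$$\mathcal X':=\{x\in Y\oplus\mathbb C^m:\ \|x\|\le1,\ P_Yx\in\mathcal X\}.$$
*Then for all large $m$ there are distinct points $\zeta_1,\dots,\zeta_q\in O\cap\sigma(T')$ and functionals $\Lambda_i$ with $\Lambda_iT'=\zeta_i\Lambda_i$ which have no common zero in $\mathcal X'$.*

*In particular, for $C':=\sum_i\Lambda_i$ the function $C'R(\cdot,T')x$ has a pole in $O$ for every $x\in\mathcal X'$.*

*Proof.* Let $\rho=1-1/L$. Since $1<2\sqrt\rho$, there is a non-degenerate compact interval $I\subset(-2\sqrt\rho,2\sqrt\rho)$ with $a+bI\subset O\setminus\sigma(T)$. Let $\pi_1,\dots,\pi_m$ be the polynomials from Lemma A.1.(c). For $z\in Z_m:=\sigma(M_{L,m})\cap I$ and $\zeta=a+bz$ define
$$\Lambda_z(y,u):=\kappa\,CR(\zeta,T)y+\sum_{k=1}^m\pi_k(z)u_k .$$
Using $\pi_1=1$ and $R(\zeta,T)T+Id=\zeta R(\zeta,T)$, we obtain $\Lambda_zT'=\zeta\Lambda_z$.

Suppose that for infinitely many $m$ these functionals have a common zero $(y_m,u^{(m)})\in\mathcal X'$. By Lemma A.1.(d) the polynomials $g_m:=\sum_k\pi_k u^{(m)}_k$ are locally uniformly bounded on $\mathcal E_L$. Passing to a subsequence, we may assume that $y_m\to y\in\mathcal X$ and $g_m\to g$ locally uniformly on $\mathcal E_L$. By Lemma A.1.(c) every point of $I$ is a limit of points $z_m\in Z_m$. Therefore
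$$\kappa\,CR(a+bz,T)y=-g(z)\qquad\text{for all }z\in I.$$
Since $g$ is holomorphic on the domain $\mathcal E_L$, the rational function on the left has no pole there. This contradicts $y\in\mathcal X$.

The last assertion follows from $C'R(\lambda,T')x=\sum_i\Lambda_ix/(\lambda-\zeta_i)$. □

By iterating this step we can cover any finite distance, provided that the admissible step lengths are not summable.

**Lemma 2.5.** *Let $\ell_\nu>0$ satisfy $\sum_\nu\ell_\nu=\infty$, and let $\nu_0\in\mathbb N$. Let $T$ act on a finite dimensional Hilbert space $Y\neq\{0\}$ with spectrum in a domain $\Omega$, and let $V$ be an open disc meeting $\Omega$. Then finitely many successive extensions, of indices $\nu_0,\nu_0+1,\dots$, lead to an operator $\widehat T$ on a space $\widehat Y\supset Y$ with the following properties.*

(a) *The parameters of the extension of index $\nu$ satisfy $|b_\nu|\le\ell_\nu$ and $\overline D(a_\nu,3|b_\nu|)\subset\Omega$. At least one of these discs is contained in $V$.*

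(b) *There is $c>0$ for which the following holds. Let $G$ be an operator on a Hilbert space containing $\widehat Y$ such that*
$$\|P_{\widehat Y}Gf-\widehat TP_{\widehat Y}f\|\le\eta\|f\|\qquad\text{for all }f\in D(G),$$
*and let $\|x\|\le1$ and $\|P_Yx\|\ge\frac12$. Then there is $\zeta\in V\cap\sigma(\widehat T)$ such that every solution of $(\zeta-G)f=x$ satisfies $\eta\|f\|\ge c$.*

*Moreover, the norm of each coupling can be made smaller than any positive bound depending on the previous extensions and on $a_\nu,b_\nu$.*

*Proof.* If $y\ne0$, then $R(\cdot,T)y$ has a pole. Hence $CR(\cdot,T)y$ has a pole at $\lambda$ for some functional $C$ and some $\lambda\in\sigma(T)$. For fixed $C$ and $\lambda$ this is an open condition on $y$. Thus $\{\frac12\le\|y\|\le1\}$ is the union of finitely many compact sets $\mathcal X_j$, to each of which there belongs a single pair $(C_j,\lambda_j)$.

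We treat these sets one after the other. Let $T'$ on $Y'$ be the operator reached before treating $\mathcal X_j$, and let $\nu$ be the next index. Since extensions are lower triangular, $P_YT'=TP_Y$. So $C_jP_YR(\cdot,T')x$ has a pole at $\lambda_j$ whenever $P_Yx\in\mathcal X_j$.

Join $\lambda_j$ to a point $\mu\in V\cap\Omega$, $\mu\ne\lambda_j$, by a simple polygonal arc in $\Omega$. Choose $r>0$ such that all closed discs of radius $4r$ centered on this arc lie in $\Omega$, and $\overline D(\mu,4r)\subset V$. Since $\sum_i\min(\ell_i,r)=\infty$, there are distinct points
$$\lambda_j=w_\nu,\ w_{\nu+1},\ \dots,\ w_{\nu'+1}=\mu$$
on the arc with $|w_{i+1}-w_i|\le\min(\ell_i,r)$. For $\nu\le i\le\nu'$ put
$$a_i:=w_i,\qquad b_i:=w_{i+1}-w_i,\qquad O_i:=a_i+b_i\mathcal E_{9^i},$$
and let $O_{\nu'+1}:=V$. Then $\lambda_j\in O_\nu$ and $a_i+b_i\in O_{i+1}$.

Now apply Lemma 2.4 for $i=\nu,\dots,\nu'$ with $O=O_{i+1}$. We start from the functional $C_jP_Y$ and the set $\{x\in Y':\|x\|\le1,\ P_Yx\in\mathcal X_j\}$, and in each further step we use the pair $C',\mathcal X'$ produced by the previous one. Each time $\kappa$ is arbitrary and $m$ is chosen afterwards. These extensions satisfy (a), the last disc being contained in $V$.

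The last step yields eigenfunctionals, with eigenvalues in $V$, which have no common zero $x$ with $\|x\|\le1$ and $P_Yx\in\mathcal X_j$. Composed with the appropriate projection, they remain eigenfunctionals of all later extensions.

After all sets $\mathcal X_j$ have been treated, compactness gives $c>0$ and finitely many functionals $\Lambda_i$ of norm one such that $\Lambda_i\widehat T=\zeta_i\Lambda_i$, $\zeta_i\in V$, and
$$\max_i|\Lambda_ix|\ge c\qquad\text{for all }x\in\widehat Y\text{ with }\|x\|\le1,\ \|P_Yx\|\ge\tfrac12 .$$
For $x$ as in (b) choose $i$ with $|\Lambda_iP_{\widehat Y}x|\ge c$. If $(\zeta_i-G)f=x$, then
$$c\le|\Lambda_iP_{\widehat Y}(\zeta_i-G)f|=|\Lambda_i(\widehat TP_{\widehat Y}-P_{\widehat Y}G)f|\le\eta\|f\|.\qquad\square$$

We can now prove the main result.

**Theorem 2.6.** *Let Assumptions 1.1 hold, and let $\alpha_1\ge\alpha_2\ge\dots>0$ satisfy $\sum_k\alpha_k=\infty$. Then there is a compact operator $K$ such that $G:=A+K$ has the following properties.*

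(a) *$s_k(K)\le\alpha_k$ for all $k\in\mathbb N$.*

(b) *$G$ is $\Sigma$-full and $G^*$ is $\Sigma^*$-full. In particular, neither has an eigenvalue, and*
$$\sigma_G(x)=\sigma(G)=\Sigma,\qquad \sigma_{G^*}(x)=\sigma(G^*)=\Sigma^*\qquad\text{for all }x\ne0.$$

(c) *If $\Sigma$ is bounded, then $s_k(G^*G-GG^*)\le6\cdot9^{-k/9}$ for all $k\in\mathbb N$.*

*Proof.* Put $\beta(k):=\alpha_{3k}/3$, which is again non-increasing and non-summable, and
$$\ell_\nu:=\min\big\{1,\ \tfrac14\,9^\nu\beta(9^{\nu+1})\big\}.$$
By Cauchy's condensation test, $\sum_\nu\ell_\nu=\infty$. Let $(V_n)$ be a sequence of open discs in which every disc with rational center and radius occurs for infinitely many odd and for infinitely many even $n$.

*Step 1: The construction.* For later use we allow the domain to vary, writing $\Omega_n$ for the domain used at stage $n$. In the present proof $\Omega_n:=\Omega$. If $V_n$ does not meet $\Omega_n$, we replace it by a disc that does.

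Let $T_0$ be multiplication by a point of $\Omega_1$ on $H_0:=\mathbb C$. We regard $T_0$ as a block which is its own normal model. Suppose that $T_{n-1}$ on $H_{n-1}$ has been constructed.

- For odd $n$ we apply Lemma 2.5 to $T_{n-1}$, $\Omega_n$, $V_n$ and put $T_n:=\widehat T$.
- For even $n$ we apply it to $T_{n-1}^*$, $\Omega_n^*$, $V_n^*$ and put $T_n:=\widehat T^{\,*}$. Accordingly, we replace the new blocks, normal models and couplings by their adjoints.

The indices $\nu=1,2,\dots$ run consecutively through all stages. Let $H_n$ be the space on which $T_n$ acts, and let $c_n$ be the constant from Lemma 2.5.(b). We denote by $B_\nu$, $N_\nu$ and $E_\nu$ the block, normal model and coupling of index $\nu$, and by $T^{(\nu)}$ the matrix obtained after this extension. If $\nu$ belongs to stage $n$, we require
$$\|E_\nu\|\le2^{-\nu}\beta(\nu),\qquad \|E_\nu\|\le2^{-\nu}c_j/j\quad\text{for }1\le j<n, \tag{2.1}$$
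$$4\|E_\nu\|\big(\|T^{(\nu-1)}\|+|a_\nu|+3\big)+2\|E_\nu\|^2\le9^{-\nu}. \tag{2.2}$$

Let $F_n\subset\Omega_n$ be the finite set of all eigenvalues of the blocks and normal models constructed up to stage $n$. By triangularity it contains $\sigma(T_n)$. Apart from being closed and having no isolated points, $\Sigma$ will enter only through the following property:
$$F_n\subset\Sigma\text{ for all }n,\text{ and each open disc meeting }\Sigma\text{ meets }\Omega_n\text{ for all large }n. \tag{2.3}$$

On the completion of $\bigcup_nH_n$ define
$$N:=\bigoplus_{\nu\ge0}N_\nu,\qquad K_1:=\bigoplus_{\nu\ge0}(B_\nu-N_\nu),\qquad K_2:=\sum_{\nu\ge1}E_\nu,\qquad \widetilde G:=N+K_1+K_2,$$
with $D(\widetilde G)=D(N)$.

*Step 2: Singular values.* By Lemma A.1.(b), the operator $B_\nu-N_\nu$ has rank at most $8\cdot9^\nu$, and
$$\|B_\nu-N_\nu\|\le4\ell_\nu9^{-\nu}\le\min\{4\cdot9^{-\nu},\ \beta(9^{\nu+1})\}.$$
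In particular, $K_1$ is compact. Given $k$, the summands with $9^{\nu+1}<k$ have total rank less than $k$, because $8(9+\dots+9^\nu)<9^{\nu+1}$. All other summands have norm at most $\beta(k)$. Hence $s_k(K_1)\le\beta(k)$.

The couplings have rank at most one, so (2.1) gives $s_k(K_2)\le\sum_{\nu\ge k}\|E_\nu\|\le 2^{1-k}\beta(k)\le\beta(k)$, and $K_2$ is compact.

The operator $N$ is diagonal. By (2.3) and Lemma 2.5.(a), its eigenvalues form a dense sequence in $\Sigma$. By Lemma A.2 we can therefore identify an eigenbasis of $N$ with one of $A$ in such a way that $N=A+K_3$, where $K_3$ is diagonal with $k$-th entry of modulus at most $\min\{\beta(k),1/k\}$. This identifies $\widetilde G$ with $G=A+K$, where $K:=K_1+K_2+K_3$ is compact and
$$s_{3k-2}(K)\le3\beta(k)=\alpha_{3k}.$$
This proves (a).

*Step 3: Fullness.* Let $P_n$ be the orthogonal projection onto $H_n$. On $D(G)$ we have $P_nG-T_nP_n=P_n\sum E_\nu$, where the sum runs over the indices of the stages after $n$. By (2.1) this operator has norm at most $c_n/n$.

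Suppose that $\|x\|=1$ and that $S_k(x)$ has an interior point relative to $\Sigma$. Then $\emptyset\ne V\cap\Sigma\subseteq S_k(x)$ for some rational disc $V$. By (2.3) there is an odd $n>k$ with $V_n=V$ and $\|P_{n-1}x\|\ge\frac12$. Lemma 2.5.(b) yields a point $\zeta\in V\cap\sigma(T_n)\subseteq V\cap\Sigma$ such that every solution of $(\zeta-G)f=x$ has norm at least $n$. This contradicts $\zeta\in S_k(x)$.

Hence $G$ is $\Sigma$-full. The same argument with even $n$ applies to $G^*$, and Lemma 2.2 completes the proof of (b).

*Step 4: The self-commutator.* Put $X_\nu:=T^{(\nu-1)}\oplus B_\nu$, so that $T^{(\nu)}=X_\nu+E_\nu$. The self-commutators of $T^{(\nu)}$ and $T^{(\nu-1)}\oplus0$ differ by
$$D_\nu:=[B_\nu^*,B_\nu]+[X_\nu^*,E_\nu]+[E_\nu^*,X_\nu]+[E_\nu^*,E_\nu].$$
By Lemma A.1.(a) and (2.2), $\operatorname{rank}D_\nu\le9$ and $\|D_\nu\|\le5\cdot9^{-\nu}$. If $\Sigma$ is bounded, then $T^{(\nu)}\oplus0$ is a bounded sequence which converges strongly to $G$, and its adjoints converge strongly to $G^*$. Thus $[G^*,G]=\sum_\nu D_\nu$ and
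$$s_k([G^*,G])\le\sum_{\nu\ge k/9}5\cdot9^{-\nu}\le6\cdot9^{-k/9}.\qquad\square$$

*Remark* 2.7. Let $\Sigma$ be bounded.

(i) If $\mathcal M\neq\{0\}$ is a closed invariant subspace of $G$ and $0\ne x\in\mathcal M$, then $\Sigma=\sigma_G(x)\subseteq\sigma(G|_{\mathcal M})$. The same applies to $G^*$. So $G$ is completely indecomposable in the sense of [2], although its self-commutator belongs to $\mathcal S_q$ for every $q>0$.

(ii) If $N$ is any bounded normal operator and $XN=GX$ for a bounded operator $X$, then $X=0$. Indeed, $\sigma_G(Xy)\subseteq\sigma_N(y)$, and the vectors $y$ for which $\sigma_N(y)$ has smaller diameter than $\Sigma$ span the space. Passing to adjoints, $XG=NX$ also implies $X=0$.

## 3. The Generic Perturbation

The operators of Theorem 2.6 are not exceptional. Since a perturbation may create isolated eigenvalues outside $\Sigma$, we formulate this for contractions. Let $\Sigma$ be the closed unit disc, let $A$ be as in Assumptions 1.1, and consider the complete metric space
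$$\mathcal K_p:=\{K\in\mathcal S_p:\ \|A+K\|\le1\},\qquad1<p<\infty,$$
with the metric of $\mathcal S_p$.

**Theorem 3.1.** *The set of all $K\in\mathcal K_p$ for which both $A+K$ and $(A+K)^*$ are $\Sigma$-full is residual in $\mathcal K_p$.*

*Proof.* Since $K\mapsto K^*$ is an isometry onto the corresponding space for $A^*$, it suffices to consider $A+K$. Fix an eigenbasis of $A$, and let $Q_k$ project onto its first $k$ vectors. For a rational open disc $V$ meeting $\Sigma$ and $k\in\mathbb N$, let $\mathcal O(V,k)$ be the set of all $K\in\mathcal K_p$ such that, for $G=A+K$,
$$V\cap\Sigma\not\subseteq S_k(x)\qquad\text{whenever }\|x\|\le1,\ \|Q_kx\|\ge\tfrac12 .$$
The sets $S_k(x)$ increase with $k$. So if $K$ lies in all these countably many sets, then $A+K$ is $\Sigma$-full. It remains to show that $\mathcal O(V,k)$ has dense interior.

Let $K_0\in\mathcal K_p$. For large $j\ge k$ and $\theta<1$ close to $1$, put $Y:=Q_jH$ and $T:=\theta\,Q_j(A+K_0)|_Y$. Then $\|T\|<1$, and $T\oplus A|_{Y^\perp}$ is as close to $A+K_0$ in $\mathcal S_p$ as we wish.

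Apply Lemma 2.5 with $\Omega$ the open unit disc, $\ell_\nu=1$ and $\nu_0$ large. By part (a) every block has norm at most $|a_\nu|+3|b_\nu|<1$. Hence $\|\widehat T\|<1$ if the couplings are small enough. The blocks differ from their normal models by an operator of $\mathcal S_p$-norm at most
$$\sum_{\nu\ge\nu_0}(8\cdot9^\nu)^{1/p}\cdot4\cdot9^{-\nu},$$
which tends to $0$ as $\nu_0\to\infty$.

Next identify the eigenvectors of the normal models with distinct basis vectors of $Y^\perp$ having almost the same eigenvalues. Then $G_1:=\widehat T\oplus A|_{\widehat Y^\perp}$ is a contraction, and $G_1-A\in\mathcal K_p$ is arbitrarily close to $K_0$. By Lemma 2.5.(b), every $K\in\mathcal K_p$ with $\|A+K-G_1\|\le c/(2k)$ belongs to $\mathcal O(V,k)$. □

*Remark* 3.2. These operators are contractions whose spectrum contains the unit circle, so they do have non-trivial invariant subspaces by [5]. By Remark 2.7.(i), the restriction to each of them still has the whole disc as its spectrum.

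## 4. Applications

We apply the results of Section 2 to

(i) the characterization of the trace class,

(ii) the growth of solutions of (ACP),

(iii) Hilbert–Schmidt perturbations of arbitrary normal operators, and

(iv) spectra of Hausdorff dimension one.

### 4.1. The Exact Threshold.
The positive counterpart of Theorem 2.6 is the following result from a recent preprint. We use it only for the implications starting from (a) in Corollary 4.2.

**Theorem 4.1** (Guo, Jiang, Wang and Zhu [12, Sect. 4]). *Let $N$ be bounded and normal, let $K\in\mathcal S_1$, and let $U$ be an open disc which meets $\sigma(N)$ in a set of positive analytic capacity. Then there are $x\ne0$ and $c\ge0$ such that $\|q(N+K)x\|\le c\sup_U|q|$ for all polynomials $q$.*

For a generator $G$ and $x\ne0$ put $\omega_G(x):=\limsup_{t\to\infty}t^{-1}\log\|e^{tG}x\|$, and let $s(A):=\sup\operatorname{Re}\Sigma$.

**Corollary 4.2.** *Let Assumptions 1.1 hold with $\Sigma$ bounded, and let $\alpha_1\ge\alpha_2\ge\dots>0$. Call a compact operator $K$ admissible if $s_k(K)\le\alpha_k$ for all $k$. Then the following are equivalent.*

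(a) *$\sum_k\alpha_k<\infty$.*

(b) *For every admissible $K$ and every open disc $U$ meeting $\Sigma$ there is $x\ne0$ with $\sigma_{A+K}(x)\subseteq\overline U$.*

(c) *For every admissible $K$ there is $x\ne0$ with $\Sigma\not\subseteq\sigma_{A+K}(x)$.*

(d) *For every admissible $K$ there is $x\ne0$ with $\omega_{A+K}(x)<s(A)$.*

*Consequently, $\mathcal S_1$ is the largest two-sided ideal all of whose elements $K$ have the property in* (b), (c) *or* (d).

*Proof.* Assume (a), and let $U=D(a,r)$ meet $\Sigma$. Then $U\cap\Sigma$ contains a disc, so Theorem 4.1 applies. For $G=A+K$ it gives $x\neq0$ with
$$\|(G-a)^nx\|\le cr^n\qquad\text{and}\qquad\|e^{tG}x\|\le ce^{t(\operatorname{Re}a+r)},$$
the latter by approximation with Taylor polynomials. The first estimate and the Neumann series give (b), and (b) implies (c). The second estimate gives (d) if we choose $U$ with $\operatorname{Re}a+r<s(A)$.

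If (a) fails, then (c) and (d) fail by Theorem 2.6 and Corollary 4.3 below.

Finally, an ideal not contained in $\mathcal S_1$ contains a compact operator $K_0\notin\mathcal S_1$. It then contains every $K$ with $s_k(K)\le s_k(K_0)$ for all $k$, so we can take $\alpha_k=s_k(K_0)$. □

### 4.2. Growth of Solutions of the Cauchy Problem.
Here $\Sigma$ may be unbounded. If $s(A)<\infty$, then $A$ and its bounded perturbations generate $C_0$-semigroups.

**Corollary 4.3.** *Let $s(A)<\infty$, and let $G$ be as in Theorem 2.6. Then $\omega_G(x)=s(A)$ for every $x\ne0$.*

*Proof.* For $\operatorname{Re}\lambda>\omega_G(x)$ the vector $f=\int_0^\infty e^{-\lambda t}e^{tG}x\,dt$ solves $(\lambda-G)f=x$. Since $G$ is $\Sigma$-full, no such $\lambda$ lies in $\Sigma$. Thus $\omega_G(x)\ge s(A)$.

Conversely, the growth bound of $G$ is the maximum of $s(G)=s(A)$ and the essential growth bound. The latter is unchanged by compact perturbations, hence at most $s(A)$. See [7, Cor. IV.2.11 and Prop. IV.2.12]. □

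For example, if $\Sigma$ is the closed left half-plane, then the initial values with exponentially decaying solutions are dense for $A$. For $G$ no non-zero solution decays exponentially, although $G$ has the same spectrum as $A$ and $G-A$ can be taken in $\bigcap_{p>1}\mathcal S_p$.

### 4.3. Hilbert–Schmidt Perturbations.
In the Hilbert–Schmidt class the operator $A$ need not be diagonal. The following result covers, e.g., multiplication by $z$ on $\mathrm L^2$ of the unit disc.

**Corollary 4.4.** *Let $N$ be a normal operator on $H$ whose spectrum $\Sigma$ is the closure of a bounded domain. For every $\varepsilon>0$ there is $K$ with $\|K\|_2<\varepsilon$ such that $G=N+K$ satisfies Theorem 2.6.(b) and (c).*

*Proof.* By Voiculescu's theorem [16], $N=D+K_0$ with $D$ diagonal and $\|K_0\|_2<\varepsilon/3$. If $De_k=d_ke_k$ for an orthonormal basis $(e_k)$, then
$$\operatorname{dist}(d_k,\Sigma)\le\|(N-d_k)e_k\|=\|K_0e_k\|.$$
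Moving each $d_k$ to a nearest point of $\Sigma$ gives a diagonal operator $A$ with $\|N-A\|_2<2\varepsilon/3$ and $\sigma(A)\subseteq\Sigma$. By Weyl's theorem, $\sigma(A)$ contains the essential spectrum of $N$, which is $\Sigma$. Now apply Theorem 2.6 with $\alpha_k=\varepsilon/(6k)$. □

### 4.4. A Jordan Arc of Dimension One.
Finally, we show that two-dimensional spectrum is not needed. In particular, the theory for smooth curves does not extend to general Jordan arcs.

**Corollary 4.5.** *Let $(\alpha_k)$ be as in Theorem 2.6, and let $h:(0,\infty)\to(0,\infty)$ be increasing with $h(t)/t\to0$ as $t\to0$. Then there is a Jordan arc $\Sigma$ of zero Hausdorff $h$-measure such that the conclusions of Theorem 2.6 hold for every diagonal operator $A$ with $\sigma(A)=\Sigma$.*

*Proof.* We choose the domains $\Omega_n$ in Step 1 of the proof of Theorem 2.6 inductively, together with smooth embeddings $\psi_n:[0,1]\to\mathbb C$. Their images $\Gamma_n$ will contain $F_{n-1}$. Start with $\psi_1(t)=t$, $T_0=\frac12$ and $\delta_0=1$.

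Given $\psi_n$, choose $0<\delta_n\le\delta_{n-1}/2$ so small that
$$4\delta_n<\min_{|s-t|\ge1/n}|\psi_n(s)-\psi_n(t)|,\qquad\Big(\frac{\operatorname{length}(\Gamma_n)}{\delta_n}+1\Big)h(6\delta_n)\le\frac1n .$$
Carry out stage $n$ with $\Omega_n:=\{z:\operatorname{dist}(z,\Gamma_n)<\delta_n\}$. Since $F_n\subset\Omega_n$, Lemma A.3 provides $\psi_{n+1}$ with $F_n\subset\Gamma_{n+1}$ and $\|\psi_{n+1}-\psi_n\|_\infty\le\delta_n$.

The uniform limit $\psi$ satisfies $\|\psi-\psi_n\|_\infty\le2\delta_n$. It is injective by the first condition on $\delta_n$, so $\Sigma:=\psi([0,1])$ is a Jordan arc. This arc is covered by at most $\operatorname{length}(\Gamma_n)/\delta_n+1$ closed discs of radius $3\delta_n$. By the second condition it has zero $h$-measure.

Since $F_n\subset\Gamma_j$ for all $j>n$ and $\psi_j\to\psi$ uniformly, (2.3) holds. Hence Steps 2–4 apply without change. □

Taking $h(t)=t/\log(e+1/t)$ gives an arc of Hausdorff dimension one.

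## 5. Conclusion

For a diagonal operator whose spectrum is the closure of a bounded domain, a bound on the singular values of a perturbation guarantees non-trivial spectral subspaces if and only if it is summable. The same condition decides whether the perturbed Cauchy problem must have a solution growing more slowly than the spectral bound. The proof also explains the threshold. Moving a pole of a transfer function over a distance $|b|$ costs at most $32|b|$ in trace norm, and this cost can be spread over arbitrarily small singular values. A non-summable sequence therefore pays for paths of unlimited length.

It remains open whether every $\mathcal S_p$-perturbation of a normal operator, $1<p<\infty$, has a non-trivial invariant subspace. Theorem 2.6 shows that a positive answer cannot be obtained from spectral subspaces.

## Appendix A.

This appendix fixes the notation and proves the auxiliary results used above.

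A.1. **Notation.** A *domain* is a non-empty connected open subset of $\mathbb C$. We write $D(a,r)$ and $\overline D(a,r)$ for open and closed discs, and $E^*:=\{\bar z:z\in E\}$ for $E\subseteq\mathbb C$. Further, $R(\lambda,T):=(\lambda-T)^{-1}$, $[X,Y]:=XY-YX$, and $P_Y$ is the orthogonal projection onto $Y$. An operator is *diagonal* if it acts, on its maximal domain, by multiplying the vectors of an orthonormal basis by scalars.

The singular values $s_k(K):=\inf\{\|K-F\|:\operatorname{rank}F<k\}$ satisfy $s_{j+k-1}(K+K')\le s_j(K)+s_k(K')$. The Schatten class $\mathcal S_p$ consists of all $K$ with $\|K\|_p^p:=\sum_ks_k(K)^p<\infty$.

A.2. **Almost Normal Tridiagonal Matrices.** Let $L\ge2$ and $m\ge2L+4$ be integers, and put $\rho:=1-1/L$. Define $S$ on $\mathbb C^m$ by
$$Se_k=e_{k+1}\quad(1\le k\le m-2),\qquad Se_{m-1}=\sqrt2\,e_m,\qquad Se_m=0,$$
and set
$$M=M_{L,m}:=S+\rho S^*,\qquad\mathcal E_L:=\{w+\rho/w:\ \sqrt\rho\le|w|<1\}.$$
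Then $\|M\|<3$, and $\mathcal E_L$ is the interior of the ellipse with semi-axes $1\pm\rho$.

The contrast between the real eigenvalues of such matrices and their elliptic pseudospectra is classical, cf. [15]. The gradual rotation in the proof of (b) is a variant of Berg's technique [4].

**Lemma A.1.** *The following holds.*

(a) *$[M^*,M]$ has rank $3$ and norm at most $4/L$.*

(b) *There is a normal matrix $N=N_{L,m}$ with $\|N\|\le2$, $\operatorname{rank}(M-N)\le8L$ and $\|M-N\|\le4/L$.*

(c) *The eigenvalues of $M$ are $2\sqrt\rho\cos\frac{(2j-1)\pi}{2m}$, $1\le j\le m$. Define*
$$p_0=0,\qquad p_1=1,\qquad p_{k+1}(z)=zp_k(z)-\rho p_{k-1}(z),$$
*and put $\pi_k:=p_k$ for $k<m$ and $\pi_m:=p_m/\sqrt2$. Then for each eigenvalue $z$ the row vector $\pi(z)=(\pi_1(z),\dots,\pi_m(z))$ satisfies $\pi(z)M=z\pi(z)$.*

(d) *The series $\sum_{k\ge1}|p_k|^2$ is locally bounded on $\mathcal E_L$.*

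*Proof.* Part (a) follows from $[M^*,M]=(1-\rho^2)[S^*,S]$ and $[S^*,S]=\operatorname{diag}(1,0,\dots,0,1,-2)$.

For (b) we read indices modulo $m$, so that $e_0=e_m$, and let $We_k:=e_{k+1}$ be the cyclic shift. For $1\le k\le L+1$ put $\theta_k:=\frac{\pi}{4L}(L+1-k)$ and
$$Ue_k:=\cos\theta_k\,e_k-\sin\theta_k\,e_{-k},\qquad Ue_{-k}:=\sin\theta_k\,e_k+\cos\theta_k\,e_{-k}.$$
Let $U$ fix the remaining basis vectors. Then $U$ is unitary and $\operatorname{rank}(U-Id)\le2L$. The matrix $N:=U^*(W+\rho W^*)U$ is normal with $\|N\|\le2$, and
$$M-N=\big(S+S^*-U^*(W+W^*)U\big)-\tfrac1L\big(S^*-U^*W^*U\big). \tag{A.1}$$

Since $\theta_1=\pi/4$, both $S+S^*$ and $U^*(W+W^*)U$ map $e_0$ to $\sqrt2\,e_{-1}$. For $1\le k\le L$, consider their $2\times2$ blocks between $\operatorname{span}\{e_k,e_{-k}\}$ and $\operatorname{span}\{e_{k+1},e_{-k-1}\}$. For the first matrix this block is the identity, and for the second it is a rotation by the angle $\pi/(4L)$. Both matrices are self-adjoint, and all their other entries agree because $\theta_{L+1}=0$. So the first bracket in (A.1) has norm at most $\pi/(2L)$ and rank at most $2L+2$.

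The second bracket has norm at most $1+\sqrt2$. Its rank is at most $\operatorname{rank}(S-W)+2\operatorname{rank}(U-Id)\le2+4L$. As $\pi/2+1+\sqrt2<4$ and $6L+4\le8L$, this proves (b).

For (c), the first $m-1$ components of $\pi(z)M=z\pi(z)$ are the recursion for $p_k$. The last one is equivalent to $p_{m+1}(z)=\rho p_{m-1}(z)$. For $z=2\sqrt\rho\cos t$ with $0<t<\pi$ we have $p_k(z)=\rho^{(k-1)/2}\sin(kt)/\sin t$, so this condition becomes $\cos(mt)=0$. It yields the $m$ distinct eigenvalues listed.

Finally, if $z=w+\rho/w$ with $\sqrt\rho\le|w|\le r<1$, then
$$|p_k(z)|=\Big|\sum_{i=0}^{k-1}w^{k-1-i}(\rho/w)^i\Big|\le kr^{k-1},$$
which gives (d). □

A.3. **Dense Sequences and Arcs.** The first lemma is the standard matching argument from Weyl–von Neumann theory, cf. [3].

**Lemma A.2.** *Let $\Sigma\subseteq\mathbb C$ have no isolated points, let $(\lambda_k)$ and $(\mu_k)$ be dense sequences in $\Sigma$, and let $\varepsilon_k>0$. Then both sequences can be rearranged so that $|\lambda_k-\mu_k|\le\varepsilon_k$ for all $k$.*

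*Proof.* Every non-empty relatively open subset of $\Sigma$ contains infinitely many terms of each sequence. In step $k$ take the first unused term of $(\lambda_j)$ if $k$ is odd, and of $(\mu_j)$ if $k$ is even. Pair it with an unused term of the other sequence at distance at most $\varepsilon_k$. □

**Lemma A.3.** *Let $\psi:[0,1]\to\mathbb C$ be a smooth embedding, and let $z_1,\dots,z_q$ be distinct points at distance less than $\delta$ from its image. Then there is a smooth embedding $\widetilde\psi$ whose image contains these points and which satisfies $\|\widetilde\psi-\psi\|_\infty\le\delta$.*

*Proof.* Choose distinct $t_i$ with $|\psi(t_i)-z_i|<\delta$. The points $\psi(t_i)+\tau(z_i-\psi(t_i))$ are pairwise distinct for all but finitely many $\tau\in\mathbb C$, and neither $0$ nor $1$ is exceptional. Let $\tau$ run from $0$ to $1$, at constant speed, along a circular arc which avoids the exceptional values and has length sufficiently close to $1$. We obtain smooth paths $\gamma_i:[0,1]\to\mathbb C$ from $\psi(t_i)$ to $z_i$ with $|\gamma_i'|\le\delta$ and $\gamma_i(s)\ne\gamma_j(s)$ for $i\ne j$.

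Take a smooth cut-off function $0\le\chi\le1$ with $\chi(0)=1$, whose support is so small that for each $s$ the summands of
$$X(s,z):=\sum_i\chi(z-\gamma_i(s))\,\gamma_i'(s)$$
have disjoint supports. The time-one map $\Phi$ of this vector field is a diffeomorphism of $\mathbb C$ with $\Phi(\psi(t_i))=z_i$ and $|\Phi(z)-z|\le\delta$. Put $\widetilde\psi:=\Phi\circ\psi$. □
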